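\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathscr{F}}

\begin{document}
\title{A Short Construction of the Enskog Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Albeverio, R\"udiger and Sundar that the McKean--Vlasov system attached to the Enskog equation without angular cut-off has a weak solution. An Euler scheme is run on a tree, each trajectory is recorded as the summable sequence of its jumps, and the limit is taken one jump at a time. The theorem is obtained for all bounded continuous collision rates and all integrable initial velocities.
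\end{abstract}

\section{Introduction}

In kinetic theory a gas is described by the density $f(t,x,z)$ of particles having position $x\in\R^3$ and velocity $z\in\R^3$ at time $t$. Boltzmann's equation
\[
\partial_t f+(z,\nabla_x f)=\mathcal{C}(f,f)
\]
balances free transport against a quadratic collision term. An elastic collision turns two velocities $z,v$ into
\begin{equation}\label{coll}
z^\star=z-(\mathbf n,z-v)\mathbf n,\qquad v^\star=v+(\mathbf n,z-v)\mathbf n .
\end{equation}
The unit vector $\mathbf n$ makes an angle $\frac\pi2-\frac\theta2$ with $z-v$ and has longitude $\phi$ about that axis, where $\xi=(\theta,\phi)$ ranges over $\Xi:=(0,\pi]\times[0,2\pi)$. We consider cross sections $\sigma(|z-v|)Q(d\theta)d\phi$ and abbreviate $Q(d\theta)d\phi$ to $Q(d\xi)$. The mass of $Q$ may be infinite.

Morgenstern \cite{Mo} and Povzner \cite{Po} modified the collision term by letting particles interact at a distance. If a pair located at $x,y$ is given the weight $\beta(|x-y|)$, one obtains the equation which, following \cite{ARS}, we call the Enskog equation. For probability measures $\mu_t$ on $\R^6$ its weak form is
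\begin{equation}\label{ens}
\langle\mu_t,\psi\rangle=\langle\mu_0,\psi\rangle+\int_0^t\big\langle\mu_s,(z,\nabla_x\psi)+L_{\mu_s}\psi\big\rangle\,ds,
\end{equation}
where, with $\alpha(z,v,\xi)$ denoting the change of velocity in a collision,
\[
L_{\mu_s}\psi(x,z)=\int_{\R^6\times\Xi}\{\psi(x,z+\alpha(z,v,\xi))-\psi(x,z)\}\,\sigma(|z-v|)\beta(|x-y|)\,\mu_s(dy,dv)Q(d\xi).
\]

The representation of nonlinear equations by processes whose dynamics depend on their own law is due to McKean \cite{McK}. Tanaka \cite{Ta} carried it out for a spatially homogeneous gas of Maxwellian molecules. Albeverio, R\"udiger and Sundar \cite{ARS} introduced the corresponding process for \eqref{ens}, and their main theorem asserts its existence. They solve an auxiliary stochastic equation, iterate on the law, prove tightness in the Skorohod space, compare successive iterates, and pass to the limit in a martingale problem.

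A second proof is contained in the work of Friesen, R\"udiger and Sundar \cite[Section 2.2 and Theorem 3.1]{FRS}, which also treats unbounded $\sigma$. It goes through the martingale problem of an interacting particle system and the tightness of its empirical measures. Alfonsi and Bally \cite{AB} prove convergence of Euler schemes under a Lipschitz hypothesis, and apply this to the Enskog equation with truncated coefficients.

The proof below exploits the fact that the velocity is an absolutely convergent sum of jumps. If the collisions are labelled in order of decreasing angle, the jumps form a random element of $\ell^1$, and the stochastic equation becomes a list of identities, one for each jump. A single moment bound gives tightness in $\ell^1$, and each identity passes to the limit by continuity. We need no auxiliary stochastic equation, no Lipschitz or Gronwall estimate, no tightness criterion in the Skorohod space, and no passage from a martingale problem back to a stochastic equation.

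\begin{Remark}\rm
The individual devices are classical. Obtaining weak solutions from Euler schemes by almost sure representation is Skorohod's method \cite{Sk}, and the scheme used here is essentially that of \cite{AB}. Trees of collision partners appear, for bounded jump rates, in Graham and M\'el\'eard \cite{GM}. Listing Poisson points by size goes back to Ferguson and Klass \cite{FK}. Tanaka \cite{Ta} noticed that the origin of longitudes cannot depend continuously on the velocities, and compensated for this by a predictable rotation. Our Lemma \ref{lem-c} is a variant of his idea. The recovery of a driving Poisson measure after an almost sure representation is studied, for stochastic partial differential equations, in \cite{HPK}. What we contribute is the use of compactness for the sequence of jumps, which reduces the theorem to these devices.
\end{Remark}

The theorem is stated in Section 2. The approximations are built in Section 3 and shown to be tight in Section 4. The limit is identified in Section 5. Uniqueness and invariant measures, which are also discussed in \cite{ARS}, are not considered here.

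\section{Existence Results}

Fix $T>0$ and write $\D=\D([0,T];\R^3)$ for the Skorohod space.

\medskip\noindent{\bf Hypotheses A:}
\begin{itemize}
\item[\bf A1.] $Q$ is a measure on $(0,\pi]$ with $\int\theta\,Q(d\theta)<\infty$.
\item[\bf A2.] $\sigma,\beta:\R_+\to[0,1]$ are continuous.
\end{itemize}

Longitudes are measured with respect to arbitrary Borel maps $e_1,e_2:\R^6\to S^2$ such that $e_1(z,v)$, $e_2(z,v)$ and $z-v$ are pairwise orthogonal. Then $\alpha=\pm(\mathbf n,z-v)\mathbf n$ is given by
\begin{equation}\label{alpha}
\alpha(z,v,\theta,\phi)=\pm\Big(\sin^2\tfrac\theta2\,(z-v)+\tfrac12\sin\theta\,|z-v|\,(e_1\cos\phi+e_2\sin\phi)\Big).
\end{equation}
The plus sign is the one written in \cite{ARS}, and the minus sign gives $z+\alpha=z^\star$ in \eqref{coll}. Either sign may be fixed in what follows. We also use \eqref{alpha} at $\theta=0$, and note that
\begin{equation}\label{size}
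|\alpha(z,v,\theta,\phi)|=\sin\tfrac\theta2\,|z-v|\le\tfrac\theta2\,|z-v| .
\end{equation}

\begin{thm}\label{main}
Assume Hypotheses A. Let a law for $(X_0,Z_0)$ be given, with $\E|Z_0|^p<\infty$ for some $p\ge1$. Then there are a stochastic basis $(\Omega,\F,(\F_t)_{t\le T},\mathrm P)$ satisfying the usual conditions, an adapted process $(X,Z)$ with this initial law and with law $\mu$ on $\D^2$, and an $(\F_t)$-Poisson random measure $N$ with intensity $ds\,\mu(dy,dv)Q(d\xi)\,dr$ on $(0,T]\times\D^2\times\Xi\times[0,1]$, such that a.s., for all $t\le T$,
\begin{align}
Z_t&=Z_0+\int_0^t\!\!\int_{\D^2\times\Xi\times[0,1]}\alpha(Z_{s-},v_s,\xi)\,1_{[0,\,\sigma(|Z_{s-}-v_s|)\beta(|X_s-y_s|)]}(r)\,d\tilde N\notag\\
&\qquad+\int_0^t\!\!\int_{\D^2\times\Xi}\alpha(Z_s,v_s,\xi)\,\sigma(|Z_s-v_s|)\beta(|X_s-y_s|)\,\mu(dy,dv)Q(d\xi)\,ds,\label{vel}\\
X_t&=X_0+\int_0^tZ_s\,ds.\label{pos}
\end{align}
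Here $\tilde N$ is the compensated measure. Moreover,
\begin{equation}\label{mom}
\E\sup_{t\le T}|Z_t|^p\le e^{\kappa T}\,\E|Z_0|^p,\qquad \kappa:=2\pi\int(e^{p\theta}-1)\,Q(d\theta)<\infty .
\end{equation}
In particular, if $X_0$ and $Z_0$ have finite second moments, then so do $X_t$ and $Z_t$.
\end{thm}

\begin{Remark}\rm
Theorem 2.1 of \cite{ARS} is the case in which $p=2$, $\E|X_0|^2<\infty$, $\sigma\in C_b^\infty$ and $\beta\in C_0^\infty$. The normalization $\sigma,\beta\le1$ is made there too. As usual, the integrand of $\tilde N$ is taken in its predictable version.
\end{Remark}

Besides the marking theorem and the exponential formula for Poisson processes \cite[Chapters 3 and 5]{LP}, we use two textbook facts.
\begin{itemize}
\item[\bf F1.] (Prohorov and Skorohod \cite[Theorems 5.1 and 6.7]{Bi}.) A tight sequence of laws on a Polish space has a subsequence which is realized, on some probability space, by almost surely convergent random variables.
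\item[\bf F2.] (\cite[Section II.3 and Theorem II.6.2]{IW}.) Let $N$ be an adapted point process on $(0,T]\times E$ with at most one point at each time, and let $\nu$ be a $\sigma$-finite measure on $E$. Suppose that $N((0,t]\times B)-t\nu(B)$ is a martingale whenever $\nu(B)<\infty$. Then the compensation formula $\E\int H\,dN=\E\int H\,ds\,d\nu$ holds for predictable $H\ge0$, and $N$ is an $(\F_t)$-Poisson random measure with intensity $ds\,d\nu$.
\end{itemize}

\begin{proposition}
The time marginals of $\mu$ satisfy \eqref{ens} for every $\psi\in C_b^1(\R^6)$.
\end{proposition}

\begin{proof}
By \eqref{size}, \eqref{mom} and {\bf A1}, equation \eqref{vel} exhibits $Z_t-Z_0$ as an absolutely convergent sum of jumps. Hence $\psi(X_t,Z_t)-\psi(X_0,Z_0)$ equals $\int_0^t(Z_s,\nabla_x\psi(X_s,Z_s))\,ds$ plus the sum of the jumps of $\psi(X,Z)$ up to time $t$. The same bounds allow us to take expectations and apply the compensation formula.
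\end{proof}

\section{Existence of an Approximating Sequence}

Instead of drawing a longitude, we draw a point of the sphere and take its longitude. Let $K=S^2\times[0,1]$, with points $u=(g,r)$ and uniform probability measure $du$. Let $\Phi(z,v,g)\in[0,2\pi)$ be the polar angle of the planar vector with coordinates $(g,e_1(z,v))$ and $(g,e_2(z,v))$, or $0$ if this vector vanishes. For $\theta\in[0,\pi]$ put
\[
c(x,z,y,v,\theta,u):=\alpha\big(z,v,\theta,\Phi(z,v,g)\big)\,1_{[0,\,\sigma(|z-v|)\beta(|x-y|)]}(r).
\]
Let $\Gamma$ be the set of arguments for which $\theta>0$, $z\ne v$, and either $g$ is parallel to $z-v$ or $r=\sigma(|z-v|)\beta(|x-y|)$.

\begin{lemma}\label{lem-c}
For fixed $(x,z,y,v,\theta)$, the angle $\Phi(z,v,g)$ is uniformly distributed under $du$, and the section of $\Gamma$ is $du$-null. The function $c$ is continuous at every point outside $\Gamma$.
\end{lemma}

\begin{proof}
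The first assertion follows from rotation invariance, and the second is evident. At points where $\theta=0$ or $z=v$, continuity follows from \eqref{size}. Near any other point outside $\Gamma$ the indicator is constant, and $e_1\cos\Phi+e_2\sin\Phi$ is the normalized projection of $g$ onto $(z-v)^\perp$. This vector does not involve $e_1,e_2$ and is continuous in $(z,v,g)$.
\end{proof}

By a \emph{noise} we mean a family $\eta=\big((X_0,Z_0),(\theta_i),(s_i),(u_i)\big)$ whose four components are independent and are distributed as follows.
\begin{itemize}
\item $(X_0,Z_0)$ has the given initial law.
\item $\theta_1\ge\theta_2\ge\cdots$ are the points of a Poisson process on $(0,\pi]$ with intensity $2\pi TQ$, followed by zeros if there are only finitely many. By {\bf A1}, $\E\sum_i\theta_i<\infty$.
\item The $s_i$ are i.i.d.\ uniform on $(0,T]$, and the $u_i=(g_i,r_i)$ are i.i.d.\ uniform on $K$.
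\end{itemize}
A \emph{history} $\gamma=(\eta,J)$ consists of a value of the noise and a summable sequence $J=(J_i)$ in $\R^3$. We give $(\theta_i)$ and $(J_i)$ the $\ell^1$ topology, and $(s_i)$ and $(u_i)$ the product topology. Histories then form a Polish space $\mathcal H$. Each history has a path $W=(X,Z)\in\D^2$ and a size $S\ge\sup_t|Z_t|$, defined by
\begin{equation}\label{path}
Z_t=Z_0+\sum_iJ_i1_{\{s_i\le t\}},\qquad X_t=X_0+tZ_0+\sum_iJ_i(t-s_i)^+,\qquad S=|Z_0|+\sum_i|J_i| .
\end{equation}
These are Borel functions of $(t,\gamma)$, and \eqref{pos} holds automatically.

We shall consider a random history $\gamma$ together with the histories $\gamma^1,\gamma^2,\dots$ of its collision partners. Quantities belonging to $\gamma^i$ carry the superscript $i$. Put
\[
M:=\sum_{i:\,\theta_i>0}\delta_{(s_i,\theta_i,u_i,\gamma^i)} .
\]
We call the family $(\gamma,\gamma^1,\gamma^2,\dots)$ \emph{admissible} if it has the following two properties.
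\begin{itemize}
\item[\bf P1.] The component $\eta$ of $\gamma$ is a noise, and $\gamma^1,\gamma^2,\dots$ are independent copies of $\gamma$, independent of $\eta$.
\item[\bf P2.] For each $t$, the restriction of $M$ to $(t,T]$ is independent of the $\sigma$-field $\F_t^0$ generated by $(W_s)_{s\le t}$ and the restriction of $M$ to $(0,t]$.
\end{itemize}
Under {\bf P1}, the marking theorem shows that $M$ is a Poisson random measure, independent of $(X_0,Z_0)$, with intensity
\begin{equation}\label{int}
2\pi\,ds\,Q(d\theta)\,du\,\rho(d\gamma'),\qquad\rho:=\text{the law of }\gamma .
\end{equation}

For $n\ge1$ let $t_k=kT/n$, and let $\tau_n(s)=t_k$ for $t_k<s\le t_{k+1}$. Note that $\tau_n(s)<s$.

\begin{proposition}\label{euler}
For every $n$ there is an admissible family such that $\E S^p\le e^{\kappa T}\E|Z_0|^p$ and, a.s.,
\begin{equation}\label{scheme}
J_i=c\big(W_{\tau_n(s_i)},W^i_{\tau_n(s_i)},\theta_i,u_i\big)\qquad\text{for all }i .
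\end{equation}
\end{proposition}

\begin{proof}
Consider the tree of finite words $a$ in the alphabet $\N$, in which the children of $a$ are $a1,a2,\dots$. Attach independent noises $\eta^a$ to its vertices, omitting the superscript at the root. We solve
\begin{equation}\label{tree}
J_i^a=c\big(W^a_{\tau_n(s_i^a)},W^{ai}_{\tau_n(s_i^a)},\theta_i^a,u_i^a\big)
\end{equation}
at all vertices at once, by induction on the time step. Suppose that the jumps up to time $t_k$ have been defined, and that
\[
S_k^a:=|Z_0^a|+\sum_{s_i^a\le t_k}|J_i^a|\qquad\text{satisfies}\qquad\E(S_k^a)^p\le e^{\kappa t_k}\E|Z_0|^p .
\]
This is trivial for $k=0$. All paths are then a.s.\ defined on $[0,t_k]$, so \eqref{tree} defines the jumps in $(t_k,t_{k+1}]$. The recursion has two evident features.
\begin{itemize}
\item[(a)] The jumps at $a$ are computed from the noises $(\eta^{ab})_b$ of the subtree at $a$, by a measurable rule that is the same for all $a$.
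\item[(b)] At the root, the jumps up to any time $t$ are computed from $(X_0,Z_0)$ and those points $(s_i,\theta_i,u_i,(\eta^{ib})_b)$ for which $s_i\le t$ and $\theta_i>0$. The labels $i$ play no role, and by the marking theorem these points belong to a Poisson random measure independent of $(X_0,Z_0)$.
\end{itemize}
By \eqref{size},
\[
S_{k+1}\le S_k+\frac12\sum_{t_k<s_i\le t_{k+1}}\theta_i\,(S_k+S_k^i).
\]
The positive angles in this sum form a Poisson process with intensity $(2\pi T/n)Q$. By (a), they carry independent marks $S_k^i$ distributed as $S_k$. By (b), this marked process is independent of $S_k$. Condition on these angles and let $\Lambda$ be their sum. Minkowski's inequality bounds the conditional $L^p$ norm of the right side by $(1+\Lambda)\|S_k\|_p$. Therefore
\[
\E S_{k+1}^p\le\E e^{p\Lambda}\;\E S_k^p=e^{\kappa T/n}\,\E S_k^p .
\]
By (a) the same holds at every vertex, which completes the induction.

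After $n$ steps we have histories $\gamma^a=(\eta^a,J^a)$. The root and its children satisfy \eqref{scheme} and the moment bound, and (a) gives {\bf P1}. By \eqref{scheme}, $(W_s)_{s\le t}$ is a function of $(X_0,Z_0)$ and the restriction of $M$ to $(0,t]$. This gives {\bf P2}.
\end{proof}

\section{Tightness}

Denote the family of Proposition \ref{euler} by $(\gamma^{(n)},\gamma^{(n),1},\gamma^{(n),2},\dots)$.

\begin{proposition}\label{tight}
These families are tight in $\mathcal H^{\N}$.
\end{proposition}

\begin{proof}
All coordinates of the $n$th family have the same law, and the law of the noise does not depend on $n$. It therefore suffices to prove that $J^{(n)}$ is tight in $\ell^1$. We drop the index $n$, and let $C$ be a bound for $\E S$ that is uniform in $n$. By \eqref{size} we have $|J_i|\le\theta_i(S+S^i)$, and $S^i$ is independent of $\theta_i$. Splitting according to whether $S>L$, we get for all $L,\epsilon>0$
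\[
\mathrm P\Big(\sum_{i>m}|J_i|>\epsilon\Big)\le\frac CL+\frac{L+C}{\epsilon}\;\E\sum_{i>m}\theta_i .
\]
Thus the left side tends to $0$ as $m\to\infty$, uniformly in $n$. Given $\delta>0$, choose $m_j$ so that it is at most $\delta2^{-j}$ when $m=m_j$ and $\epsilon=1/j$. The set
\[
\Big\{J:\ \sum_i|J_i|\le C/\delta,\quad\sum_{i>m_j}|J_i|\le1/j\ \text{ for all }j\ge1\Big\}
\]
is compact in $\ell^1$, and has probability at least $1-2\delta$ for every $n$.
\end{proof}

\section{Identification of the Limit}

By {\bf F1}, after passing to a subsequence and changing the probability space, we may assume that
\[
(\gamma^{(n)},\gamma^{(n),1},\gamma^{(n),2},\dots)\longrightarrow(\gamma,\gamma^1,\gamma^2,\dots)\qquad\text{a.s.}
\]
Admissibility, the moment bound and \eqref{scheme} are properties of the law, so they still hold for each $n$. From now on, symbols without the index $n$ refer to the limit. We show that $W=(X,Z)$ is the required process. Fatou's lemma gives $\E S^p\le e^{\kappa T}\E|Z_0|^p$, and hence \eqref{mom}.

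We shall use the following elementary fact several times:
\begin{equation}\label{dom}
a^{(n)}\to a\ \text{in }\ell^1,\quad b_j^{(n)}\to b_j\ \text{for each }j,\quad\sup_{n,j}|b_j^{(n)}|<\infty
\quad\Longrightarrow\quad\sum_ja_j^{(n)}b_j^{(n)}\to\sum_ja_jb_j .
\end{equation}

\begin{lemma}\label{adm}
The limiting family is admissible.
\end{lemma}

\begin{proof}
Equality of laws and independence are preserved by almost sure limits, so {\bf P1} holds. In particular, a fixed time a.s.\ differs from all the $s_i$. Hence \eqref{path} and \eqref{dom} give $W_s^{(n)}\to W_s$ a.s.\ for each $s$. Now fix $t$. For bounded continuous $f$, the variables
\[
A_f^-=\sum_i\theta_i\,f(s_i,\theta_i,u_i,\gamma^i)1_{\{s_i\le t\}},\qquad
A_f^+=\sum_i\theta_i\,f(s_i,\theta_i,u_i,\gamma^i)1_{\{s_i>t\}}
\]
are likewise the a.s.\ limits of their counterparts at level $n$. By {\bf P2} at level $n$, any finite collection of the $A_f^+$ is therefore independent of any finite collection of the $A_f^-$ and the $W_s$, $s\le t$. The $A_f^\pm$ are the integrals of $f$ against the two restrictions of the finite measure $\theta M$, so they generate the same $\sigma$-fields as the two restrictions of $M$. This proves {\bf P2}.
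\end{proof}

Let $(\F_t)$ be the usual augmentation of $(\F_t^0)$; the process $W$ is adapted to it. By {\bf P2}, the compensated counting processes of $M$ are right-continuous $(\F_t^0)$-martingales, and hence $(\F_t)$-martingales. So the compensation formula of {\bf F2} applies to $M$, with the intensity \eqref{int}.

\begin{lemma}\label{jump}
Almost surely, $J_i=c(W_{s_i-},W^i_{s_i},\theta_i,u_i)$ for all $i$.
\end{lemma}

\begin{proof}
By {\bf P1}, a.s.\ $s_i$ differs from every $s_j$ with $j\ne i$, and from every time $s_j^i$ of the history $\gamma^i$. The times $\tau^{(n)}:=\tau_n(s_i^{(n)})$ tend to $s_i$ and satisfy $\tau^{(n)}<s_i^{(n)}$. Consequently, for every $j$, including $j=i$,
\[
1_{\{s_j^{(n)}\le\tau^{(n)}\}}\to1_{\{s_j<s_i\}},\qquad
1_{\{s_j^{(n),i}\le\tau^{(n)}\}}\to1_{\{s_j^i\le s_i\}} .
\]
By \eqref{path} and \eqref{dom}, the argument of $c$ in \eqref{scheme} converges to $(W_{s_i-},W^i_{s_i},\theta_i,u_i)$.

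It remains to check that this point is a.s.\ not in $\Gamma$, so that $c$ is continuous there. Let $W_s(\gamma')$ denote the path of a history $\gamma'$ at time $s$. The function
\[
H(s,\theta,u,\gamma')=1_\Gamma\big(W_{s-},W_s(\gamma'),\theta,u\big)
\]
is predictable, and $\int H\,du=0$ by Lemma \ref{lem-c}. The compensation formula gives $\int H\,dM=0$ a.s. This settles the indices with $\theta_i>0$, and $\Gamma$ contains no point with $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the law of $W$. It is the image of $\rho$ under $\gamma'\mapsto W(\gamma')$. We return to longitudes by setting
\[
\phi_i:=\Phi(Z_{s_i-},Z^i_{s_i},g_i),\qquad N:=\sum_{i:\,\theta_i>0}\delta_{(s_i,W^i,\theta_i,\phi_i,r_i)} .
\]
Thus $N$ is the image of $M$ under the predictable map
\[
(s,\theta,g,r,\gamma')\longmapsto\big(s,\,W(\gamma'),\,\theta,\,\Phi(Z_{s-},Z_s(\gamma'),g),\,r\big),
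\]
and in particular it is adapted. By Lemma \ref{lem-c}, for every $\omega$ this map sends the measure \eqref{int} to $ds\,\mu(dy,dv)Q(d\theta)\,d\phi\,dr$. The compensation formula for $M$ then shows that $N$ satisfies the hypothesis of {\bf F2} with $\nu=\mu\otimes Q\otimes d\phi\otimes dr$. Hence $N$ is an $(\F_t)$-Poisson random measure with the required intensity.

By \eqref{path}, Lemma \ref{jump} and the definition of $c$,
\[
Z_t=Z_0+\int_0^t\!\!\int_{\D^2\times\Xi\times[0,1]}\alpha(Z_{s-},v_s,\xi)\,1_{[0,\,\sigma(|Z_{s-}-v_s|)\beta(|X_s-y_s|)]}(r)\,dN .
\]
By \eqref{size}, \eqref{mom} and {\bf A1}, the integrand is integrable with respect to $d\mathrm P\,ds\,d\nu$, and it is square integrable if $p\ge2$. Writing $dN=d\tilde N+ds\,d\nu$ and integrating over $r$ in the second term, we obtain \eqref{vel}. Equation \eqref{pos} holds by construction, and \eqref{mom} was proved above. The last assertion of the theorem follows from \eqref{mom} with $p=2$ and from $|X_t|\le|X_0|+T\sup_s|Z_s|$.
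\end{proof}

\end{document}
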